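# Autoduality of the compactified Jacobian via Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteves, Gagné, and Kleiman proved that, for a family of integral projective curves with at most double points, pullback along the Abel map identifies $\operatorname{Pic}^\tau$ of the compactified Jacobian with the Jacobian. We give a short proof of their theorem, valid in every characteristic and over every locally Noetherian base. The main step is an induction on $n$, which shows that torsion invertible sheaves and classes in $H^1(\mathcal O)$ on the Hilbert scheme of $n$ points are detected on a single copy of the curve. The autoduality of smooth Jacobians is not assumed. A supplementary computation extends the proof to all planar singularities.

## 1. Introduction

Fix an integral projective curve $C$ of arithmetic genus $g$ over an algebraically closed field. Let $J$ be its Jacobian, and $\bar J$ the moduli space of torsion-free sheaves of rank 1 and degree 0. Each invertible sheaf $\mathcal L$ of degree 1 gives an Abel map $A_{\mathcal L}\colon C\to\bar J$, which sends $x$ to $\mathcal I_x\otimes\mathcal L$. For smooth $C$, it is classical that $A_{\mathcal L}^*$ identifies the dual of $J$ with $J$. The autoduality theorem of Esteves, Gagné, and Kleiman [8, (2.1)] says that $A_{\mathcal L}^*\colon\operatorname{Pic}^\tau_{\bar J}\to J$ is an isomorphism whenever $C$ has at most double points, and that the same holds in families. Our purpose is to give a simpler proof.

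The proof in [8] blows up the double points one at a time, and ends with the duality theory of Abelian varieties. It requires a generalized theorem of the cube. It also draws on a companion paper [7] for the presentation scheme, the smoothness of a bigraded Abel map, and a codimension estimate.

Arinkin [3] found a second proof, which allows all planar singularities. He computes the direct image of the Poincaré bundle over the stack of curves, using a bound on the equigeneric strata and Mumford's computation for Abelian varieties. His argument determines $\operatorname{Pic}^0_{\bar J}$, but leaves $\operatorname{Pic}^\tau_{\bar J}$ undetermined in positive characteristic. Melo, Rapagnetta, and Viviani [14, Theorems C and D] settled that point, and treated reducible curves too. They use versal deformations, purity, and the theorem of [8] for curves with one node. They also remark that a direct proof of $h^1(\mathcal O_{\bar J})=g$ would remove the need for the Fourier–Mukai transform. For integral curves, such a proof is contained below.

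We work on the given curve, and neither deform it nor blow it up. The map $A_{\mathcal L}^*$ has an easily constructed right inverse, so the problem is to show that its kernel vanishes. It suffices to rule out tangent vectors and torsion points. Accordingly, set
$$\Lambda(X):=H^1(X,\mathcal O_X)\oplus\operatorname{Pic}(X)_{\rm tors}.$$
For large $n$, the Hilbert scheme $H_n$ of $n$ points of $C$ is a projective bundle over $\bar J$. So we need only show that $\Lambda(H_n)\to\Lambda(C)$ is injective, where $C$ is mapped to $H_n$ by adding $n-1$ times a fixed smooth point.

To pass from $n-1$ to $n$, we use the maps
$$C\times H_{n-1}\xleftarrow{\ \rho\ }P\xrightarrow{\ \sigma\ }Z\xrightarrow{\ \pi\ }H_n,$$
where $P$ is the nested Hilbert scheme and $Z$ is the universal subscheme. When $C$ has at most double points, $\rho$ and $\sigma$ are projectivizations of sheaves with two local generators, and so they do not change $\Lambda$. The map $\pi$ is finite and flat, and $Z\times_{H_n}Z$ is reduced and connected; so $\pi^*$ is injective by descent. Thus $\Lambda(H_n)$ embeds in $\Lambda(C)\oplus\Lambda(H_{n-1})$, and the induction goes through.

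This induction appears to be new, but its ingredients have earlier sources. The right inverse is that of [8, (2.2)], where it is credited to Breen. The projectivization of a universal sheaf is used in [8, (3.2)–(3.4)]. The two descriptions of $P$ are those that Ellingsrud and Strømme [6] gave for surfaces. Rennemo [15] used the same nested schemes, and the operation of adding a smooth point, to compute the homology of $H_n$. Descending sheaves from $H_n$ to the Jacobian is the method of Deligne's proof of geometric class field theory, and of Arinkin's construction of the Poincaré sheaf [4]. The proof of Lemma (3.3) is of a kind familiar from rational singularities [13], and Lemma (3.5) reflects the well-known behavior of $\operatorname{Pic}^\tau$ on products.

Section 2 states the theorem, lists the foundational results we cite, and constructs the right inverse. Section 3 carries out the induction. Section 4 deduces the theorem, and then extends it to planar singularities. No result of [3], [4], [7], [8], or [14] is assumed.

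## 2. Autoduality

**(2.1)** *Statement.* Let $S$ be a locally Noetherian scheme. By a *family of curves*, we mean a flat projective map $C\to S$ whose geometric fibers are integral of dimension 1. A singularity is *planar* if its embedding dimension is 2, and is a *double point* if its multiplicity is 2. We use the following foundational results.

(a) The flat families of torsion-free rank-1 sheaves of degree 0 on $C/S$ have a moduli scheme $\bar J$, which is projective over $S$ and represents the associated étale sheaf. The invertible sheaves form an open subscheme $J$, a smooth group scheme with connected fibers. Both commute with base change. If the smooth locus of $C/S$ has a section, then $C\times\bar J$ carries a universal sheaf, and two families on $C\times T$ define the same map $T\to\bar J$ exactly when they differ by an invertible sheaf from $T$. See [2].

(b) If the geometric fibers of $C/S$ have only planar singularities, then $\bar J/S$ is flat with geometrically integral fibers. If, moreover, $S$ is the spectrum of an algebraically closed field, then $H_n:=\operatorname{Hilb}^n_C$ is an integral projective local complete intersection of dimension $n$. See [1].

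(c) In the latter case, fix a smooth point $p\in C$. For $n\gg0$, the map $a_n\colon H_n\to\bar J$ given by $D\mapsto\mathcal I_D(np)$ is a projective bundle. See [2, I, §8].

(d) If $X/S$ is flat and projective with geometrically integral fibers, then $\operatorname{Pic}_{X/S}$ exists and is locally of finite type. Write $\operatorname{Pic}^0_{X/S}$ for the union of the identity components of its fibers. The points with a positive multiple in $\operatorname{Pic}^0_{X/S}$ form an open subgroup scheme $\operatorname{Pic}^\tau_{X/S}$, which commutes with base change. Over a field, $\operatorname{Pic}^0_X$ is of finite type, and its tangent space at $0$ is $H^1(X,\mathcal O_X)$. See [11].

Let $R$ be the local ring of a point of multiplicity at most 2 on an integral curve over an algebraically closed field $k$. Since $k$ is infinite, some nonunit $t\in R$ has colength equal to the multiplicity. Every nonzero ideal $I$ has finite colength, and therefore
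$$\dim_k I/tI=\dim_k R/tR\le2.\tag{2.1.1}$$
So $I$ is generated by two elements. In particular, double points are planar, and (b)–(d) apply.

Given an invertible sheaf $\mathcal L$ of degree 1 on $C/S$, the Abel map $A_{\mathcal L}\colon C\to\bar J$ is defined by the family $\mathcal I_\Delta\otimes\mathrm{pr}_1^*\mathcal L$ on $C\times C$, where $\Delta$ is the diagonal.

**Theorem** (Autoduality [8]). *Let $C/S$ be a family of curves whose geometric fibers have at most double points. Then $\operatorname{Pic}^0_{\bar J/S}=\operatorname{Pic}^\tau_{\bar J/S}$, and there is a canonical isomorphism of group schemes*
$$\operatorname{Pic}^\tau_{\bar J/S}\xrightarrow{\ \sim\ }J,$$
*compatible with base change. It is equal to $A_{\mathcal L}^*$ for every invertible sheaf $\mathcal L$ of degree 1 on $C/S$, and it exists even if there is no such sheaf.*

**Proposition (2.2)** (Right inverse). *Let $C/S$ be a family of curves with planar singularities whose smooth locus has a section. Then there is a map $\beta\colon J\to\operatorname{Pic}^\tau_{\bar J/S}$ such that $A_{\mathcal L}^*\circ\beta_{S'}=1$ for every locally Noetherian $S'/S$ and every invertible sheaf $\mathcal L$ of degree 1 on $C_{S'}/S'$.*

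**Proof.** We follow [8, (2.2)]. For a $T$-flat coherent sheaf $\mathcal G$ on $C\times T$, let $\mathcal D(\mathcal G)$ be its determinant of cohomology, an invertible sheaf on $T$. It commutes with base change and is multiplicative in short exact sequences. Twisting $\mathcal G$ by an invertible sheaf $\mathcal Q$ from $T$ multiplies $\mathcal D(\mathcal G)$ by $\mathcal Q^{\chi}$, where $\chi$ is the Euler characteristic of the fibers of $\mathcal G$. See [12].

Take a universal sheaf $\mathcal F$ on $C\times\bar J$, and let $\mathcal M$ be its restriction to $C\times J$. Pull both back to $C\times\bar J\times J$, and set
$$\mathcal B:=\mathcal D(\mathcal F)\otimes\mathcal D(\mathcal F\otimes\mathcal M)^{-1}\quad\text{on }\bar J\times J.$$
This sheaf defines a map $\beta\colon J\to\operatorname{Pic}_{\bar J/S}$. Over the zero section of $J$, the sheaf $\mathcal M$ comes from $S$, and hence so does $\mathcal B$. Thus $\beta(0)=0$. As $J$ has connected fibers, $\beta$ lands in $\operatorname{Pic}^0_{\bar J/S}\subset\operatorname{Pic}^\tau_{\bar J/S}$.

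The construction commutes with base change, so we may take $S'=S$. Pull back along $A_{\mathcal L}\times1\colon C\times J\to\bar J\times J$. Then $\mathcal F$ becomes $\mathcal I_\Delta\otimes\mathrm{pr}_1^*\mathcal L$, up to a twist from the base $C\times J$. The twist cancels in $\mathcal B$, because $\mathcal M$ has degree 0.

For any invertible sheaf $\mathcal G$ on $C\times J$, the sequence $0\to\mathcal I_\Delta\to\mathcal O\to\mathcal O_\Delta\to0$ gives
$$\mathcal D(\mathcal I_\Delta\otimes\mathrm{pr}_{13}^*\mathcal G)=\mathcal D(\mathrm{pr}_{13}^*\mathcal G)\otimes\mathcal G^{-1},$$
and the first factor on the right comes from $J$. Apply this formula to $\mathcal L$ and to $\mathcal L\otimes\mathcal M$. Modulo sheaves from $J$, we find that $(A_{\mathcal L}\times1)^*\mathcal B$ is $\mathcal L^{-1}\otimes\mathcal L\otimes\mathcal M=\mathcal M$. Thus $A_{\mathcal L}^*\circ\beta=1$. ∎

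## 3. Hilbert schemes

**(3.1)** *Nested subschemes.* In this section, $C$ is an integral projective curve with planar singularities over an algebraically closed field $k$, and $p\in C$ is a smooth point. For a $k$-scheme $X$, set
$$\Lambda(X):=H^1(X,\mathcal O_X)\oplus\operatorname{Pic}(X)_{\rm tors}.$$
This group is contravariant in $X$. We write $\mathbf P(\mathcal F)$ for the scheme of invertible quotients of a coherent sheaf $\mathcal F$.

Fix $n\ge1$. Let $Z\subset C\times H_n$ be the universal subscheme, and $\pi\colon Z\to H_n$ the projection, which is finite and flat. Let $\omega$ be the $\mathcal O_Z$-module with $\pi_*\omega=(\pi_*\mathcal O_Z)^\vee$. Let $\mathcal I$ be the universal ideal on $C\times H_{n-1}$. The sheaves $\omega$ and $\mathcal I$ are flat over $H_n$ and $H_{n-1}$, and commute with base change.

Define a functor $P=P_n$ as follows. A $T$-point is a triple $(x,D',D)$ in $(C\times H_{n-1}\times H_n)(T)$ such that $D'\subset D$ and such that there is an exact sequence
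$$0\to x_*\mathcal Q\to\mathcal O_D\to\mathcal O_{D'}\to0\tag{3.1.1}$$
with $\mathcal Q$ invertible on $T$. Here $x$ is viewed as a section of $C\times T\to T$. The ideal of $D$ kills $x_*\mathcal Q$, so $x$ factors through $D$. Hence forgetting $D$, or $D'$, gives maps
$$\rho\colon P\to C\times H_{n-1}\quad\text{and}\quad\sigma\colon P\to Z.$$

**Lemma (3.2).** *The maps $\rho$ and $\sigma$ identify $P$ with $\mathbf P(\mathcal I)$ and with $\mathbf P(\omega)$, and both are surjective. If $C$ has at most double points, then $\mathcal I$ and $\omega$ are locally generated by two elements.*

**Proof.** Fix $(x,D')$. To give $D$ is to give a quotient $\mathcal I_{D'}\to x_*\mathcal Q$, whose kernel is then $\mathcal I_D$; indeed, (3.1.1) makes $D$ flat of length $n$. Such a quotient is just an invertible quotient of $x^*\mathcal I_{D'}$. Thus $P=\mathbf P(\mathcal I)$.

Fix $(x,D)\in Z(T)$ instead. To give $D'$ is to give an $\mathcal O_D$-submodule $x_*\mathcal Q\subset\mathcal O_D$ whose cokernel is locally free over $T$. By duality over $\mathcal O_T$, it is the same to give an $\mathcal O_D$-linear quotient $\mathcal O_D^\vee\to x_*\mathcal Q^{-1}$. Thus $P=\mathbf P(\omega)$.

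Now let $(x,D)$ be a closed point, and $I\subset R:=\mathcal O_{C,x}$ the ideal of $D$. The fiber of the universal ideal there is $I\otimes_Rk$, which is nonzero. If $x\in D$, then the fiber of $\omega$ is dual to the socle of $R/I$, which is nonzero too. So $\rho$ and $\sigma$ are surjective.

Suppose $x$ has multiplicity at most 2. Then $I$ has two generators by (2.1.1). The socle of $R/I$ lies in the kernel of multiplication by $t$. This kernel has the same dimension as the cokernel $R/(I+tR)$, so at most 2. ∎

**Lemma (3.3).** *Let $Y$ be a reduced $k$-scheme of finite type, and $\mathcal F$ a coherent sheaf that is locally generated by two elements. Set $X:=\mathbf P(\mathcal F)$, and assume $f\colon X\to Y$ is surjective. Then $f^*\colon\Lambda(Y)\to\Lambda(X)$ is bijective.*

**Proof.** It suffices to prove these two statements:

(i) $f_*\mathcal O_X=\mathcal O_Y$ and $R^1f_*\mathcal O_X=0$;

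(ii) every torsion invertible sheaf $\mathcal N$ on $X$ is trivial locally over $Y$.

Indeed, by (i), the map $f^*$ is bijective on $H^1(\mathcal O)$ and injective on $\operatorname{Pic}$. By (i) and (ii), the sheaf $f_*\mathcal N$ is invertible and pulls back to $\mathcal N$; it is torsion by the injectivity.

To prove (i) and (ii), replace $Y$ by the spectrum of its local ring $(B,\mathfrak m)$ at a closed point. A presentation $B^r\to B^2\to\mathcal F\to0$ embeds $X$ in $\mathbf P^1_B$, with ideal $\mathcal K$ a quotient of $\mathcal O(-1)^r$. On $\mathbf P^1_B$, the functor $H^1$ is right exact on coherent sheaves, and it kills $\mathcal O$ and $\mathcal O(-1)$. Hence $H^1(\mathcal O_X)=0$ and $H^1(\mathcal K)=0$. So $B\to H^0(\mathcal O_X)$ is surjective. It is injective because $B$ is reduced and $f$ is surjective. Thus (i) holds.

The closed fiber of $f$ is $\mathbf P^0_k$ or $\mathbf P^1_k$. So the torsion sheaf $\mathcal N/\mathfrak m\mathcal N$ is trivial on it, and has no $H^1$. Generators of $\mathfrak m$ give an exact sequence
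$$\mathcal N^{\oplus d}\to\mathcal N\to\mathcal N/\mathfrak m\mathcal N\to0.$$
By right exactness, $H^1(\mathcal N)=\mathfrak mH^1(\mathcal N)$. So $H^1(\mathcal N)=0$ by Nakayama's lemma. As $\mathfrak m\mathcal N$ is a quotient of $\mathcal N^{\oplus d}$, also $H^1(\mathfrak m\mathcal N)=0$. Hence a generator of $\mathcal N/\mathfrak m\mathcal N$ lifts to a section of $\mathcal N$. The zero locus of this section misses the closed fiber, and so is empty since $f$ is proper. Thus (ii) holds. ∎

**Lemma (3.4).** *The scheme $Z$ is reduced, and $\pi^*\colon\Lambda(H_n)\to\Lambda(Z)$ is injective.*

**Proof.** Set $W:=Z\times_{H_n}Z$. Both $Z$ and $W$ are finite and flat over the integral scheme $H_n$. Both are étale over the open set of subschemes consisting of $n$ distinct smooth points. Hence both are reduced.

Each connected component of $W$ has open and closed image, so maps onto $H_n$. But $W$ has only one point over the divisor $np$. So $W$ is connected. Therefore $H^0(W,\mathcal O_W)=k$.

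Write $X_\epsilon:=X\otimes_kk[\epsilon]$, where $\epsilon^2=0$. Then $\operatorname{Pic}(X_\epsilon)=H^1(X,\mathcal O_X)\oplus\operatorname{Pic}(X)$, functorially in $X$. So it suffices to show that an invertible sheaf $\mathcal N$ on $(H_n)_\epsilon$ is trivial if its pullback to $Z_\epsilon$ has a generating section $s$.

The two pullbacks of $s$ to $W_\epsilon$ differ by a factor in $H^0(W_\epsilon,\mathcal O)=k[\epsilon]$. This constant is 1, as we see on restricting to the diagonal. So, by faithfully flat descent, $s$ comes from a generating section of $\mathcal N$. ∎

**Lemma (3.5).** *Let $Y$ be an integral projective $k$-scheme, and $y$ a closed point. An element of $\Lambda(C\times Y)$ vanishes if it vanishes on $C\times y$ and on $p\times Y$.*

**Proof.** For $H^1(\mathcal O)$, the assertion is the Künneth formula. So let $\mathcal N$ be an invertible sheaf of finite order $m$, trivial on both subschemes. It defines a map $\phi\colon Y\to J$ with $m\phi=0$ and $\phi(y)=0$.

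By Chevalley's theorem [5], $J$ has a closed affine subgroup $G$ such that $J/G$ is an Abelian variety. The $m$-torsion of $J/G$ is finite, and $Y$ is integral; so $\phi$ factors through $G$. Since $Y$ is also projective, $\phi=0$. Hence $\mathcal N$ is the pullback of a sheaf on $Y$. That sheaf is $\mathcal N|_{p\times Y}$, so is trivial. ∎

**Remark (3.6).** In positive characteristic, the $m$-torsion of $J$ itself need not be finite; for a cuspidal cubic, $J=\mathbf G_a$. Its finiteness is invoked near the end of (4.1) in the arXiv version of [8]. Here the projectivity of $Y$ makes it unnecessary.

**Proposition (3.7).** *Assume $C$ has at most double points. For $n\ge1$, let $j_n\colon C\to H_n$ send $x$ to the subscheme with ideal $\mathcal I_x(-(n-1)p)$. Then $j_n^*\colon\Lambda(H_n)\to\Lambda(C)$ is injective.*

**Proof.** The map $j_1$ is an isomorphism. So let $n\ge2$, and use induction. Let $i\colon H_{n-1}\to H_n$ send $D'$ to the subscheme with ideal $\mathcal I_{D'}(-p)$. Then $j_n=i\circ j_{n-1}$.

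Take $\xi\in\Lambda(H_n)$ with $j_n^*\xi=0$. By induction, $i^*\xi=0$. By Lemmas (3.2) and (3.3), there is an $\eta\in\Lambda(C\times H_{n-1})$ such that
$$\sigma^*\pi^*\xi=\rho^*\eta.\tag{3.7.1}$$

Set $E:=(n-1)p$. The inclusions of $p\times H_{n-1}$ and $C\times\{E\}$ in $C\times H_{n-1}$ lift to $P$, by the formulas
$$D'\mapsto(p,\,D',\,i(D'))\quad\text{and}\quad x\mapsto(x,\,E,\,j_n(x)).$$
Pull (3.7.1) back along these two lifts. We find that $\eta$ restricts to $i^*\xi=0$ on $p\times H_{n-1}$, and to $j_n^*\xi=0$ on $C\times\{E\}$. So $\eta=0$ by Lemma (3.5). Finally, $\sigma^*\pi^*$ is injective by Lemmas (3.2)–(3.4). Hence $\xi=0$. ∎

## 4. Proof and extension

**(4.1)** *Proof of the theorem of* (2.1). Set $U:=\operatorname{Pic}^\tau_{\bar J/S}$. Pullback along any Abel map is a homomorphism $U\to J$, because a sheaf on a curve has degree 0 if one of its positive powers does.

First assume that the smooth locus of $C/S$ has a section $p$. Set $\mathcal L_0:=\mathcal O_C(p)$, and let $K$ be the kernel of $A_{\mathcal L_0}^*\colon U\to J$. We show that $K$ is trivial.

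Suppose for now that $S$ is the spectrum of an algebraically closed field. For $n\gg0$, the map $a_n$ of (2.1)(c) is a projective bundle, so $a_n^*$ is injective on $\Lambda$. Moreover, $A_{\mathcal L_0}=a_n\circ j_n$. Hence, by Proposition (3.7),
$$A_{\mathcal L_0}^*\colon\Lambda(\bar J)\to\Lambda(C)\ \text{ is injective.}$$
In other words, $K$ has zero tangent space and no nonzero torsion point. By the first property, $K$ is a disjoint union of reduced points. So $K\cap\operatorname{Pic}^0_{\bar J}$, being of finite type, is a finite group. Every point of $K$ has a positive multiple in this group, so is torsion, and so is zero. Thus $K$ is trivial.

Over an arbitrary $S$, then, $K$ is locally of finite type and has trivial geometric fibers. So $K/S$ is unramified, and its zero section is an open embedding. This section is also surjective. Hence $K$ is trivial.

Thus $A_{\mathcal L_0}^*$ is a monomorphism. By Proposition (2.2), it has a right inverse $\beta$. So both maps are isomorphisms. The same proposition now gives
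$$A_{\mathcal L}^*=\beta_{S'}^{-1}\tag{4.1.1}$$
for every locally Noetherian $S'/S$ and every $\mathcal L$ of degree 1 on $C_{S'}/S'$. In particular, $A_{\mathcal L}^*$ does not depend on $\mathcal L$.

In general, the smooth locus acquires a section over some étale covering $S'/S$ by [9, 17.16.3(ii)]. So we have an isomorphism $U_{S'}\to J_{S'}$ induced by an Abel map. Its two pullbacks to $S'\times_SS'$ are induced by Abel maps too, and so they agree by (4.1.1). Hence it descends to an isomorphism $U\to J$.

Equality of maps may be checked on an étale covering. So, by (4.1.1), this isomorphism is independent of $S'$, commutes with base change, and equals $A_{\mathcal L}^*$ whenever $\mathcal L$ exists on $C/S$. Finally, the fibers of $U$ are connected, since those of $J$ are. Therefore $U=\operatorname{Pic}^0_{\bar J/S}$. ∎

The theorem is now proved. The following supplement recovers [3, Theorem C] and, for integral curves, [14, Theorem D]. Its dimension count is adapted from [6, §3]. For a general study of projectivizations such as those below, see [10].

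**Proposition (4.2)** (Planar singularities). *The theorem of* (2.1) *holds for every family of curves whose geometric fibers have only planar singularities.*

**Proof.** Apart from ensuring planarity, the hypothesis on multiplicities served only to obtain statements (i) and (ii) of the proof of Lemma (3.3) for $\rho$ and $\sigma$. So we prove those statements in the setting of (3.1).

Near a closed point $x$, embed $C$ in a smooth surface $\Sigma$, and set $Q:=\mathcal O_{\Sigma,x}$. Given a finite subscheme $D\subset C$, let $e=e(x,D)$ be the dimension of the socle of $\mathcal O_{D,x}$. If $e>0$, then the minimal resolution of $\mathcal O_{D,x}$ has the form
$$0\to Q^e\to Q^{e+1}\to Q\to\mathcal O_{D,x}\to0.$$
Its dual gives a minimal presentation $Q^{e+1}\to Q^e$ of $\operatorname{Ext}^2_Q(\mathcal O_{D,x},Q)\cong\mathcal O_{D,x}^\vee$. For every $e\ge0$, the ideal of $D$ in $\mathcal O_{C,x}$ is generated by $e+1$ elements. As a $Q$-module, this ideal has depth 1 and rank 0, so its minimal presentation is a square matrix.

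Next, we show by induction that $\dim P_n\le n$. We have $P_1=C$. Let $Y_e\subset C\times H_n$ be the locally closed set where $e(x,D)=e$. For $e\ge1$, the fibers of $P_n\to Z$ over $Y_e$ have dimension $e-1$. So the bound for $P_n$ gives $\dim Y_e\le n+1-e$. This inequality is trivial for $e=0$. The fibers of $P_{n+1}\to C\times H_n$ over $Y_e$ have dimension at most $e$. Hence $\dim P_{n+1}\le n+1$.

Now let $(\mathcal F,Y,H,c)$ be either $(\mathcal I,\,C\times H_{n-1},\,H_{n-1},\,0)$ or $(\omega,\,Z,\,H_n,\,1)$. Take a closed point $y\in Y$, and let $(B,\mathfrak m)$ be the local ring of $\Sigma\times H$ at $y$. By (2.1)(b), $B$ is Cohen–Macaulay of dimension $n+1+c$. Since $\mathcal F$ is flat over $H$, the minimal presentation above lifts to a presentation
$$B^{r+c}\to B^r\to\mathcal F_y\to0$$
with entries in $\mathfrak m$. So $X:=\mathbf P(\mathcal F_y)$ is cut out of $\mathbf P^{r-1}_B$ by $r+c$ linear forms with coefficients in $\mathfrak m$. At each closed point, $\mathbf P^{r-1}_B$ is Cohen–Macaulay of dimension $n+r+c$, whereas $\dim X\le n$. Hence the forms are a regular sequence.

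Their Koszul complex is therefore a $B$-flat resolution of $\mathcal O_X$, and its differentials vanish modulo $\mathfrak m$. So $\mathcal Tor^B_j(\mathcal O_X,k)$ is a direct sum of copies of $\mathcal O(-j)$ on the closed fiber $\mathbf P^{r-1}_k$. Let $\mathcal N$ be a torsion invertible sheaf on $X$. It is trivial on the closed fiber, so it has the same Tor sheaves as $\mathcal O_X$.

Consider the spectral sequence
$$H^i\bigl(\mathcal Tor^B_j(\mathcal N,k)\bigr)\Longrightarrow H^{i-j}\bigl(R\Gamma(X,\mathcal N)\otimes^L_Bk\bigr).$$
For $j>0$, the group $H^i(\mathbf P^{r-1}_k,\mathcal O(-j))$ vanishes unless $i=r-1<j$. So the only nonzero term with $i\ge j$ is $H^0(\mathcal N/\mathfrak m\mathcal N)=k$. Apply Nakayama's lemma to the highest nonzero $H^i(X,\mathcal N)$. We conclude that $H^i(X,\mathcal N)=0$ for $i>0$, and then that restriction gives an isomorphism
$$H^0(X,\mathcal N)\otimes_Bk\xrightarrow{\ \sim\ }H^0(\mathcal N/\mathfrak m\mathcal N).$$

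Hence a generator on the closed fiber lifts to a generator of $\mathcal N$, and (ii) holds. Taking $\mathcal N=\mathcal O_X$, we see that $H^1(\mathcal O_X)=0$ and that $1$ generates the $B$-module $H^0(\mathcal O_X)$. So $\mathcal O_{Y,y}\to H^0(\mathcal O_X)$ is surjective. It is injective because $Y$ is reduced and $P\to Y$ is surjective. Thus (i) holds too. ∎
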